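\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{proposition}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\A{\mathcal{A}}
\def\OO{\mathcal{O}}
\def\LL{\mathcal{L}}
\def\RR{\mathcal{R}}
\def\kk{\mathbf{k}}
\def\ve{\varepsilon}
\def\lk{\operatorname{lk}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\coker{\operatorname{coker}}
\def\ring{\Z[\lambda^{\pm 1},\mu^{\pm 1}]}

\begin{document}

\title[The cord algebra detects two-bridge and torus knots]{The Framed Cord Algebra Detects Two-Bridge Knots and Torus Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Ng's framed cord algebra over $\ring$ distinguishes each two-bridge knot and each torus knot from every other knot in $S^3$. Its commutative quotient already suffices. We also answer a question of Ng by giving arbitrarily large families of knots, distinct even up to mirroring and inversion, which share all of their augmentation numbers.
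\end{abstract}

\maketitle

\section{Introduction}

This paper continues the study of the framed cord algebra, the degree $0$ part of the knot contact homology defined by Ng \cite{Ng3}. Ng proved that this algebra distinguishes the unknot from all other knots, and raised the possibility that it is a complete invariant. We extend his result from the unknot to all two-bridge knots and all torus knots: if a knot has the same cord algebra as one of these, then it is isotopic to it.

Later detection results have used larger invariants. Cieliebak, Ekholm, Latschev, and Ng \cite{CELN} showed that a refinement in which $\lambda$ and $\mu$ do not commute with cords embeds, for a nontrivial knot, in the group ring of the knot group. Gordon and Lidman \cite{GL} used this embedding to prove that the refinement detects each torus knot. Shende \cite{She} proved that the conormal torus itself is a complete invariant. Ekholm, Ng, and Shende \cite{ENS} obtained a complete algebraic invariant by adding a cotangent fiber and a product to the refinement.

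The original algebra is a quotient of the refined one, and it can be very small. For a two-bridge knot it is essentially the coordinate ring of a curve, so arguments in the group ring are not available. We in fact use only its commutative quotient. Our theorem therefore contains the torus knot theorem of \cite{GL}. As far as we know, it also gives the first hyperbolic knots detected by either the original or the refined algebra.

The complex points of the cord algebra are the irreducible representations of the knot group in which the meridian acts as a reflection \cite{Cor2}. An isomorphism of cord algebras is not known to preserve the dimensions of these representations, so we cannot simply pass to the $A$-polynomial. We use two features which any isomorphism must preserve: properness of the space of points over the $\mu$-line, and the fiber over $\mu=1$. Cone manifolds and $SU_2$ representations show that these features characterize two-bridge knots. The first derivative of $\lambda$ at $\mu=1$ then identifies the knot. For torus knots, we follow Baldwin and Sivek \cite{BS2} in using $SU_2$-abelian surgeries.

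We do not settle whether the cord algebra is a complete invariant. We do settle the corresponding question for its augmentation numbers, also raised in \cite{Ng3}. They are not complete, even for unoriented knots up to mirroring.

The paper is arranged as follows. Section~\ref{sec:defs} states the main theorem and computes the invariant for the two families. Section~\ref{sec:sat} constructs representations for satellite knots, and Section~\ref{sec:proofs} proves the main theorem. Section~\ref{sec:aug} treats augmentation numbers.

\section{The Invariant}
\label{sec:defs}

\subsection{Definition and main result}

All knots are oriented and $0$-framed. Let $\pi=\pi_K$ be the group of $K$, with meridian $m$, longitude $l$, and abelianization $\lk:\pi\to\Z$. The \textit{cord algebra} $\A_K$ of \cite{Ng3} is the associative $\ring$-algebra generated by symbols $[\gamma]$, $\gamma\in\pi$, with relations
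\begin{gather*}
[1]=1+\mu,\qquad [\gamma m]=[m\gamma]=\mu[\gamma],\qquad [\gamma l]=[l\gamma]=\lambda[\gamma],\\
[\gamma\delta]+[\gamma m\delta]=[\gamma][\delta].
\end{gather*}

Put $t=-\mu$ and $R=\Z[t^{\pm1},(1-t)^{-1}]$. Let $\OO_K$ be the largest commutative quotient of $\A_K$, with $1-t$ inverted. The elements $x(\gamma)=(-1)^{\lk\gamma}[\gamma]/(1-t)$ satisfy
\begin{equation}\label{eq:skein}
x(1)=1,\qquad x(\gamma m^{\pm1}\delta)=x(\gamma\delta)-(1-t^{\pm1})\,x(\gamma)x(\delta),
\end{equation}
where the two signs give equivalent relations. Comparing \eqref{eq:skein} for $(\gamma l,\delta)$ and $(\gamma,l\delta)$ gives $x(\gamma l)=x(l\gamma)=x(l)x(\gamma)$. Hence $\OO_K$ is the commutative $R$-algebra presented by \eqref{eq:skein}, and $\lambda=x(l)$. It is finitely generated \cite{Ng3}.

Maps between these algebras are always required to preserve $\lambda$ and $t$. An epimorphism $\pi_K\to\pi_{K'}$ which preserves $m$ and $l$ induces a surjection $\OO_K\to\OO_{K'}$.

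\begin{theorem}\label{thm:main}
Let $J$ be a two-bridge knot or a torus knot, and let $K$ be any knot in $S^3$. If $\OO_K\cong\OO_J$, then $K$ is isotopic to $J$. In particular, the cord algebra, framed knot contact homology, and the framed knot DGA each distinguish $J$ from all other knots.
\end{theorem}

\noindent The proof is given in Section~\ref{sec:proofs}. Two-bridge and torus knots are understood to be nontrivial. They are invertible, so the orientation of $J$ plays no role.

\subsection{Reflection representations}

Let $V_K$ be the affine variety of ring homomorphisms $\OO_K\to\C$. We view its points as functions $x:\pi\to\C$. It comes with a map $t:V_K\to\C\setminus\{0,1\}$, and we call $V_K$ \textit{proper} if this map is proper in the classical topology. The fibers of $t$ are then finite.

A finite-dimensional complex representation $\rho$ of $\pi$ is a \textit{reflection representation} if $\rho(m)=1-(1-t)v\alpha$, where $t\neq0,1$ and $v,\alpha$ are a vector and a covector with $\alpha(v)=1$. It defines a point of $V_K$ by
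\begin{equation}\label{eq:trace}
x(\gamma)=\alpha(\rho(\gamma)v)=\frac{\tr\rho(\gamma)-\tr\rho(\gamma m)}{1-t}.
\end{equation}
Since $m$ normally generates $\pi$, all composition factors of $\rho$ but one are trivial. The remaining one defines the same point.

\begin{lemma}[Cornwell \cite{Cor2}]\label{lem:reps}
Each $x\in V_K$ comes from a unique irreducible reflection representation. Its dimension is the rank of the matrix $(x(\gamma\delta))_{\gamma,\delta}$.
\end{lemma}

\begin{proof}
Let $\pi$ act by right translation on the span of the functions $\gamma\mapsto x(\gamma\delta)$. By \eqref{eq:skein}, $m$ acts in the required form, with $v=x$ and $\alpha$ evaluation at $1$. If $m$ and finitely many conjugates $g_img_i^{-1}$ generate $\pi$, then $v$ and the $g_iv$ span the space. A nonzero invariant subspace contains some $f$ with $f(1)\neq0$, hence contains $v$, and so is everything. Finally, an irreducible representation is determined by any nonzero matrix coefficient.
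\end{proof}

We call this dimension the \textit{rank} of $x$. The points of rank $1$ are $x=t^{\lk}$. They form the \textit{abelian line}, on which $\lambda=1$.

If $\sigma:\pi\to SL_2\C$ has $\sigma(m)=\diag(M,M^{-1})$ with $M\neq\pm1$, then $M^{\lk}\sigma$ is a reflection representation. As in \cite{Ng3}, we get a point $x_\sigma$ with $t=M^2$ and $\lambda=\sigma(l)_{11}$. If $\sigma$ is irreducible, then $x_\sigma$ and $M$ determine it up to conjugacy. Its character then lies on a component of positive dimension \cite[Prop.~3.2.1]{CS}, so $x_\sigma$ is a limit of other points of rank $2$.

The formula $x^*(\gamma)=\overline{x(\gamma^{-1})}$ defines a continuous involution of $V_K$. It covers $(\lambda,t)\mapsto(1/\bar\lambda,1/\bar t)$.

\subsection{The fiber over $t=-1$}

When $t=-1$, \eqref{eq:skein} gives $x(\gamma m^2\delta)=x(\gamma\delta)$. Thus $x$ factors through $\pi/\langle\!\langle m^2\rangle\!\rangle=G\rtimes\Z/2$, where $G$ is the fundamental group of the double branched cover $\Sigma(K)$. Write $\bar\gamma=m\gamma m$ for $\gamma\in G$. The elements $g\bar g^{-1}$ generate $G$. The group $H=H_1(\Sigma(K))$ has odd order, and the bar acts on it by $-1$. The relations become $x(1)=1$, $x(\gamma m)=-x(\gamma)$, and
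\begin{equation}\label{eq:bar}
x(\gamma\delta)+x(\gamma\bar\delta)=2x(\gamma)x(\delta)\qquad(\gamma,\delta\in G).
\end{equation}

A point over $t=-1$ is \textit{dihedral} if its irreducible representation is abelian on $G$. These points are given on $G$ by $(\chi+\chi^{-1})/2$, for $\chi$ a character of $H$. There are $(|H|+1)/2$ of them, and $*$ fixes each one.

The next lemma is closely related to the map in \cite{Ng2} from the cord ring to the character ring of $\Sigma(K)$.

\begin{lemma}\label{lem:cover}
If all points of $V_K$ over $t=-1$ are dihedral, then $G$ has no irreducible representation in $SL_2\C$.
\end{lemma}

\begin{proof}
Suppose that $\sigma$ is one. Let $\gamma\in G$ act on $\C^2\otimes\C^2$ by $\sigma(\gamma)\otimes\sigma(\bar\gamma)$, and let $m$ exchange the factors. This is a reflection representation with $t=-1$. It is semisimple, because its restriction to the index $2$ subgroup $G$ is a tensor product of irreducibles. Its nontrivial summand is abelian on $G$, so $[G,G]$ acts trivially and $\sigma([G,G])\subset\{\pm1\}$. The image of $\sigma$ in $PSL_2\C$ is then abelian of odd order, hence cyclic. This contradicts irreducibility.
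\end{proof}

\begin{lemma}\label{lem:det}
Let $I$ be the kernel of the map $\OO_K/(t+1)\to\Z[\frac12]$ sending $x(\gamma)$ to $1$ for all $\gamma\in G$. Then $|H|$ annihilates $I/I^2$.
\end{lemma}

\begin{proof}
The classes $D(\gamma)=x(\gamma)-1$ generate $I/I^2$, and \eqref{eq:bar} gives
\[
D(\gamma\delta)+D(\gamma\bar\delta)=2D(\gamma)+2D(\delta).
\]
In particular $D(\bar\delta)=D(\delta)$. Let $h=g\bar g^{-1}$. Subtracting this identity from the one for $(\gamma g,\bar g^{-1}\delta)$ shows that $D(\gamma h\delta)-D(\gamma\delta)$ is a function of $\gamma$ plus a function of $\delta$. In terms of $\beta(\gamma,\delta)=D(\gamma\delta)-D(\gamma)-D(\delta)$, this says that
\[
\beta(\gamma h,\delta)=\beta(\gamma,\delta)+\beta(h,\delta).
\]
The elements $h$ generate $G$, so $\beta(\,\cdot\,,\delta)$ is a homomorphism and $|H|\beta=0$. Hence $|H|D$ is a homomorphism. Being invariant under the bar, it vanishes on each $h$.
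\end{proof}

\subsection{Torus knots}
\label{ssec:torus}

The reflection representations of torus knots were studied in \cite{Cor1}. We need a complete list, which comes from Levelt's argument for hypergeometric groups.

Let $T$ be a $(p,q)$ torus knot, with $p,q\geq2$. Its group is $\langle u_1,u_2\mid u_1^p=u_2^q\rangle$, and $h=u_1^p$ is central. We have $m=u_1^au_2^{-b}$ with $aq-bp=1$, and $l^{s}=hm^{-pq}$, where $s=\pm1$ records the chirality. Write $U_n$ for the group of $n$-th roots of unity, and put
\[
\Omega(p,q)=U_{pq}\setminus(U_p\cup U_q).
\]
Note that $\pm1\notin\Omega(p,q)$.

Take $z\in\C^*$ and subsets $S\subset U_p$, $S'\subset U_q$ of the same size $n\geq1$. Let $X$ and $Y$ be the companion matrices with eigenvalue sets $z^{aq}S$ and $z^{bp}S'$. The assignments $u_1\mapsto z^{-bpq}X^q$ and $u_2\mapsto z^{apq}Y^{-p}$ define a representation $\rho_{S,S',z}$. It sends $h,u_1^a,u_2^b$ to $z^{pq},X,Y$. Since $X-Y$ has rank at most $1$, it is a reflection representation whenever $t\neq1$, where
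\begin{equation}\label{eq:torus}
t=z^n\textstyle\prod S/\prod S',\qquad \lambda^{s}=z^{pq(1-n)},\qquad\text{so that}\quad \lambda^{sn}t^{(n-1)pq}=1.
\end{equation}
As $z$ varies we obtain an irreducible curve $Z_{S,S'}\subset V_T$.

\begin{proposition}\label{prop:torus}
The variety $V_T$ is the union of the curves $Z_{S,S'}$, and it is proper. Near a point with $t^{pq}\neq1$ it has a single branch, on which $t$ is injective. The case $n=1$ gives the abelian line, and the curves with $n\geq3$ miss this line. The union of the curves with $n=2$ meets it exactly where $t\in\Omega(p,q)$.
\end{proposition}

\begin{proof}
In an irreducible reflection representation of dimension $n$, $h$ is a scalar $z^{pq}$, and the images $X,Y$ of $u_1^a,u_2^b$ agree on a hyperplane. Choose $e\neq0$ such that $e,Xe,\dots,X^{n-2}e$ lie in this hyperplane. Then $X^je=Y^je$ for $0\leq j\leq n-1$. These vectors form a basis, since otherwise they would span a proper invariant subspace. So $X$ and $Y$ are companion matrices. Since $X^p$ and $Y^q$ are scalars, each of $X,Y$ has distinct eigenvalues. Thus the representation is some $\rho_{S,S',z}$. Properness now follows from \eqref{eq:torus}.

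For any $z$, a reducible $\rho_{S,S',z}$ has a trivial composition factor. This forces $z^{pq}=1$, and forces $1$ to be an eigenvalue of both $X$ and $Y$. That eigenvalue is simple, so there is only one trivial factor.

If $t^{pq}=z^{npq}\neq1$, the representation is therefore irreducible. The point then determines $(S,S',z)$ up to the change to $(\omega^{-aq}S,\omega^{-bp}S',\omega z)$, $\omega\in U_{pq}$. This change only reparametrizes the curve, so there is a single branch.

Finally, a point of rank $1$ with $n\geq2$ must have $n=2$. After reparametrizing we have $z=1$, $S=\{1,\zeta\}$, and $S'=\{1,\zeta'\}$, so that $t=\zeta/\zeta'\in\Omega(p,q)$. Conversely, for these data $X$ and $Y$ fix a common covector.
\end{proof}

The proof also shows that for $n=2$, $\rho_{S,S',z}$ is irreducible whenever $t\notin\Omega(p,q)$. This includes the value $t=1$.

\subsection{Two-bridge knots}

Let $p\geq3$ and $q$ be coprime odd integers with $|q|<p$, and put $\epsilon_j=(-1)^{\lfloor jq/p\rfloor}$. The two-bridge knot $J=J(p,q)$ has group $\langle a,b\mid aw=wb\rangle$, where
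\[
w=b^{\epsilon_1}a^{\epsilon_2}\cdots b^{\epsilon_{p-2}}a^{\epsilon_{p-1}},\qquad m=a,\qquad l=w\overleftarrow{w}a^{-2\sum\epsilon_j},
\]
and $\overleftarrow{w}$ is $w$ written backwards. Every two-bridge knot has this form, and $J(p,q)=J(p,q')$ if $q'\equiv q^{\pm1}\pmod p$; see \cite{BZ,Ril}. The group $G$ is cyclic of order $p$, generated by $g=ba$. Let $\Z[\frac12][G]^+$ be the subring of the group ring fixed by $g\mapsto g^{-1}$.

\begin{proposition}\label{prop:twobridge}
The algebra $\OO_J$ is a finite $R$-module, and $\OO_J/(t+1)\cong\Z[\frac12][G]^+$. There is $\Theta\in\OO_J$ with $\lambda=1+(t+1)\Theta$, and any such $\Theta$ reduces modulo $t+1$ to
\[
\Theta_q=\sum_{j=1}^{p-1}\epsilon_j(1-g^j).
\]
\end{proposition}

\begin{proof}
Extend $x$ linearly, and put $e_c=(1-c)/(1-t)$ for $c=a,b$. Then \eqref{eq:skein} gives $x(\gamma e_a\delta)=x(\gamma)x(\delta)$ and $x(\gamma e_b\delta)=x(\gamma w^{-1})x(w\delta)$. Inside $x$ we may therefore treat $e_c$ as an idempotent, with $c^{\pm1}=1-(1-t^{\pm1})e_c$. A monomial in $e_a,e_b$ with $k$ maximal blocks of $e_b$'s has value $y^k$, where $y=x(w^{-1})x(w)$.

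Expanding a word $\gamma$ in this way gives a polynomial $F_\gamma(t,y)$ over $R$ which equals $x(\gamma)$. So $y$ generates $\OO_J$. Both $F_w$ and $F_{w^{-1}}$ have degree $(p-1)/2$ in $y$, and their leading coefficients are units of $R$. The equation $y=F_{w^{-1}}F_w$ now proves finiteness.

By \eqref{eq:bar}, the elements $x(g^j)$ with $0\leq j\leq(p-1)/2$ span $\OO_J/(t+1)$. Hence $x(g^j)\mapsto(g^j+g^{-j})/2$ is an isomorphism.

At $t=-1$ the formal expressions for $a$ and $b$ are involutions, so the word $l$ cancels to $1$. Thus $F_l(-1,y)=1$ identically. It follows that $\Theta$ exists and can be chosen to reduce to $\partial_tF_l(-1,y)$. At $t=-1$, the derivative of a letter $c^{\epsilon}$ is $\epsilon e_c=\frac{\epsilon}{2}(c-1)c$. A letter of $l$ with prefix $u$ therefore contributes $\frac{\epsilon}{2}(x(ucu^{-1})-1)$. The element $ucu^{-1}$ is $g^ja$ for the $j$-th letter of $w$ and for the matching letter of $\overleftarrow{w}$. It is $a$ for the remaining letters. The total is $\sum\epsilon_j(1-x(g^j))$, and this equals $\Theta_q$ because $\epsilon_j=\epsilon_{p-j}$.

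Every point over $t=-1$ is abelian or comes from an irreducible $SL_2\C$ representation, so it is not isolated. By finiteness, it is a limit of points with $t\neq-1$. Hence any two choices of $\Theta$ agree at all complex points of the fiber, and so they have the same reduction.
\end{proof}

\section{Satellites}
\label{sec:sat}

Throughout this section $K=P(C)$ is a satellite knot. We always choose the companion $C$ so that it is not itself a satellite. It is then a torus knot or a hyperbolic knot. Let $m_C,l_C$ be its meridian and longitude, and let $w\geq0$ be the winding number.

The exterior $N$ of the pattern in the solid torus is the exterior of a link $P(U)\cup\eta$. Here $P(U)$ is the pattern applied to the unknot, and $\eta$ is an unknot with meridian $l_C$ and longitude $m_C$. The group $H_1(N)$ has basis $m,l_C$, and in it $m_C=wm$ and $l=wl_C$.

Abelianizing $\pi_C$ gives an epimorphism $\pi_K\to\pi_{P(U)}$ which kills $l_C$. If $w=1$, abelianizing $\pi_1N$ gives an epimorphism $\pi_K\to\pi_C$. Both preserve $m$ and $l$. A knot group is Hopfian and has only finitely many knot groups as quotients \cite{AL}. The number of such quotients is thus smaller for $P(U)$ than for $K$, and our inductions will be on this number.

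We use two facts about $SU_2$ representations of a knot group. The first is standard.

\begin{lemma}\label{lem:gap}
For a given knot, the meridians of irreducible $SU_2$ representations are bounded away from $\pm1$.
\end{lemma}

\begin{proof}
After twisting by a sign, suppose that the images $A_1,\dots,A_n$ of the Wirtinger generators are within $\delta$ of $1$. Let $d=\max\|A_i-A_j\|$. Consecutive generators differ by at most $\max\|[A_j-A_i,A_i-1]\|\leq2\delta d$. So $d\leq2n\delta d$, and $d=0$ for small $\delta$.
\end{proof}

The second is a theorem of Zentner \cite[Thm.~7.1]{Zen}, in the form given in \cite[\S2]{SZ}. For each nontrivial knot there is a path $(\xi,\theta)$ in $(0,\pi)\times[0,2\pi]$ from $\theta=0$ to $\theta=2\pi$, each point of which is realized by an $SU_2$ representation with
\[
m\mapsto\diag(e^{i\xi},e^{-i\xi}),\qquad l\mapsto\diag(e^{i\theta},e^{-i\theta}).
\]
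We may assume that $0<\theta<2\pi$ at interior points, where the representations are then irreducible. We call this a \textit{Zentner path}.

\subsection{Nonzero winding number}

\begin{lemma}\label{lem:bend}
If $V_K$ is proper, then no $SU_2$ representation of $\pi_K$ is irreducible on both $\pi_1N$ and $\pi_C$.
\end{lemma}

\begin{proof}
Suppose that $\sigma$ is such a representation, and make it diagonal on the companion torus. Bend it by conjugating its restriction to $\pi_C$ by $\diag(z,z^{-1})$. Choose $\gamma\in\pi_1N$ with $\sigma(\gamma)_{12}\neq0$ and $\delta\in\pi_C$ with $\sigma(\delta)_{21}\neq0$. The trace of $\gamma\delta$ is a nonconstant function of $z$, while $\sigma(m)\neq\pm1$ is unchanged. So $t$ has an infinite fiber.
\end{proof}

\begin{proposition}\label{prop:wnonzero}
If $V_K$ is proper, then $w\leq1$. If moreover $w=1$, then $P(U)$ is nontrivial.
\end{proposition}

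\begin{proof}
Suppose that $w\geq2$. There are $2$-dimensional reflection representations $\rho_n$ of $\pi_C$, with parameters $t_n\to1$, which converge to an irreducible representation $\rho_\infty$. For a torus knot these come from Section~\ref{ssec:torus}. For a hyperbolic knot they come from deformations of the complete structure. By irreducibility, some $\gamma\in\pi_C$ has $\tr\rho_\infty(\gamma)\neq\tr\rho_\infty(\gamma m_C)$. By \eqref{eq:trace}, $\alpha_n(\rho_n(\gamma)v_n)\to\infty$.

Choose $\tau_n\to e^{2\pi i/w}$ with $\tau_n^w=t_n$. Extend $\rho_n$ over $\pi_1N$, through $H_1(N)$, by $m\mapsto1-(1-\tau_n)v_n\alpha_n$. We get points of $V_K$ with $t\to e^{2\pi i/w}\neq1$ and $x(\gamma)\to\infty$. This contradicts properness.

Now suppose that $w=1$ and $P(U)$ is trivial. Surgery on $P(U)$ along $ml$ turns $\eta$ into a knot $\eta'\subset S^3$ with meridian $l_C$ and longitude $m_Cl_C$. By \cite{Gab}, a knot in a solid torus which is not in a ball, and which has a nontrivial solid torus surgery, is a closed braid. A closed braid with winding number $1$ is the core, which $P$ is not. Hence $\eta'$ is nontrivial.

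Use the angles $(\xi,\theta)$ of $(m_C,l_C)$ as coordinates. A Zentner path for $C$ crosses the square $[0,\pi]^2$ from bottom to top, with $0<\xi<\pi$. Along a Zentner path for $\eta'$ we have $0<\theta<\pi$, while $\xi+\theta$ runs from $0$ to $2\pi$. So this path crosses the square from left to right. The paths meet in the interior of the square. There neither $l_C$ nor $m_Cl_C$ maps to $1$, so both representations are irreducible. Gluing them contradicts Lemma~\ref{lem:bend}.
\end{proof}

\subsection{Winding number zero}

The following lemma adapts the splicing argument of \cite{Zen,LPZ}. In this subsection $S^3$ counts as a lens space.

\begin{lemma}\label{lem:splice}
Let $Y$ be a lens space of odd order, and let $\eta\subset Y$ be a nullhomologous knot which does not bound a disk. Glue the exteriors of $\eta$ and $C$ so that the meridian and Seifert longitude of $\eta$ become $l_C$ and $m_C$. The resulting manifold has an irreducible $SU_2$ representation.
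\end{lemma}

\begin{proof}
The knot $\eta$ is nullhomotopic and nontrivial, so its $0$-surgery $Y_0$ has no $S^1\times S^2$ summand \cite{HL,Ni}. Thus $Y_0=Y'\#Y''$, where $Y'$ is irreducible with $b_1=1$ and $H_1(Y'')$ has odd order. Consider the admissible bundle dual to the meridian of $\eta$. Its instanton homology on $Y'$ is nonzero \cite[Thm.~7.21]{KM}.

Over $\C$, the instanton homology of an admissible bundle vanishes if and only if its framed version $I^\#$ does \cite{Fro,Sca}. Also, $I^\#$ obeys a K\"unneth formula and is nonzero for rational homology spheres \cite{Sca}. So the instanton homology of $Y_0$ is nonzero.

Let $Z$ be the set of boundary values $(\xi,\theta)$ of $SU_2$ representations of the exterior of $\eta$. It lies in the pillowcase $(\R/2\pi\Z)^2/\pm1$. If $\theta\in\{0,\pi\}$, the representation has cyclic image in $SO_3$, so it is abelian and $\xi=0$. In particular $Z$ misses $(\pi,0)$ and $(\pi,\pi)$. By \cite[Prop.~3.1]{GSZ}, this and the nonvanishing above imply that $Z$ contains a closed curve separating these two points.

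Join the two points by following the edge $\theta=0$, then a Zentner path for $C$ until it first reaches $\theta=\pi$, and then the edge $\theta=\pi$, keeping $0<\xi\leq\pi$ throughout. This route must meet $Z$, and can do so only where $0<\theta<\pi$. There the representation of $\pi_C$ is irreducible, and we glue.
\end{proof}

\begin{proposition}\label{prop:wzero}
If $w=0$ and $P(U)$ is trivial or two-bridge, then $\pi_1\Sigma(K)$ has an irreducible $SL_2\C$ representation.
\end{proposition}

\begin{proof}
The knot $\eta$ lifts to two knots $\eta_1,\eta_2$ in the lens space $Y=\Sigma(P(U))$. Let $W$ be their exterior. Then $\Sigma(K)=W\cup E_1\cup E_2$, where each $E_i$ is a copy of the exterior of $C$, with meridian $m_i$ and longitude $l_i$. The curve $l_i$ is a meridian of $\eta_i$.

The kernel of $H_1(\partial W)\to H_1(W)$ is isotropic of rank $2$. It contains $m_1+m_2$, which bounds the preimage of a meridian disk of the solid torus. It contains no nonzero combination of $l_1,l_2$, because $b_1(Y)=0$. It therefore has a basis
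\[
m_1+m_2,\qquad am_1+b(l_1-l_2),
\]
where isotropy forces the coefficients of $l_1$ and $l_2$ to be opposite. Here $a$ is the order of $\eta_1$ in $H_1(Y)$, so it is odd. Any character of $H_1(\partial W)$ which kills these two classes extends to $H_1(W)$.

Let $\sigma:\pi_C\to SL_2\C$ be nonabelian and diagonal on the boundary, and let $M$ and $L$ be the upper left entries of $\sigma(m_C)$ and $\sigma(l_C)$. Twisting by a sign replaces $M$ by $-M$. We place $\sigma$ on $E_1$ and a diagonal representation on $W$. There are two ways to finish.
\begin{enumerate}
\item[(i)] If $M^aL^{2b}=\pm1$, place on $E_2$ the conjugate of $\sigma$ by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The result is irreducible even when $\sigma$ is reducible, since $\sigma$ then preserves exactly one line, a coordinate axis.
\item[(ii)] If $M^aL^b=\pm1$ and $\sigma$ is irreducible, place a diagonal representation on $E_2$.
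\end{enumerate}

\smallskip
\noindent\textsc{Case $b\neq0$.}
We compare two slopes, as in \cite{Lin}. Along a Zentner path for $C$, the net changes in $a\xi+b\theta$ and $a\xi+2b\theta$ differ by $2\pi b$. So one of these functions changes by at least $\pi$ in absolute value, and takes a value in $\pi\Z$. If that point of the path is realized by an irreducible representation, then (i) or (ii) applies.

Otherwise the point is an endpoint, so $L=1$, and there an abelian representation is a limit of irreducible ones. Then $M^2$ is a root of the Alexander polynomial of $C$, and there is a nonabelian reducible $\sigma$ with the same boundary values \cite[\S6]{CCGLS}. Now (i) applies.

\smallskip
\noindent\textsc{Case $b=0$, $a\geq3$.}
For (i) we need a nonabelian $\sigma$ with $M^a=\pm1$ and $M\neq\pm1$. Torus knots (Section~\ref{ssec:torus}) and the figure-eight knot \cite{Ril} have a nonabelian $\sigma$ for every $M\neq\pm1$. For any other $C$, the orbifold with singular set $C$ of order $a$ is hyperbolic \cite[Cor.~5]{BP}, and we lift its holonomy.

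\smallskip
\noindent\textsc{Case $b=0$, $a=1$.}
Now $m_1$ and $m_2$ are nullhomologous in $W$. Let $Y_1$ be obtained from $Y$ by replacing a neighborhood of $\eta_1$ by $E_1$. Abelianizing $\pi_1E_2$ maps $\pi_1\Sigma(K)$ onto $\pi_1Y_1$. If $\eta_1$ does not bound a disk in $Y$, then Lemma~\ref{lem:splice} finishes the proof.

If it does, then $Y_1\cong Y$, and we apply Lemma~\ref{lem:splice} to $\eta_2\subset Y_1$. This knot cannot bound a disk. If it did, $\Sigma(K)$ would be a lens space, and $K$ would be trivial or two-bridge \cite{HR} rather than a satellite.
\end{proof}

\section{Detection Proofs}
\label{sec:proofs}

\subsection{A criterion for bridge number two}

\begin{definition}
A knot $K$ has \textit{property} (D) if $\OO_K\otimes\C$ is a finite module over $R\otimes\C$, its quotient by $t+1$ is reduced, and all points over $t=-1$ are dihedral.
\end{definition}

Property (D) implies that $V_K$ is proper. It also implies that $t+1$ generates the maximal ideal of the local ring at each point over $t=-1$, so $t$ is injective near such a point. The property passes from $K$ to $K'$ under any epimorphism $\pi_K\to\pi_{K'}$ which preserves $m$ and $l$.

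\begin{theorem}\label{thm:D}
A knot has property \textup{(D)} if and only if it is trivial or two-bridge.
\end{theorem}

\begin{proof}
The unknot has $\OO=R$, and two-bridge knots have (D) by Proposition~\ref{prop:twobridge}. Conversely, let $K$ be a nontrivial knot with (D).

\smallskip
\noindent\textsc{Torus knots.}
Suppose that $K$ is a $(p,q)$ torus knot with $p,q\geq3$. Take $S=\{1,e^{2\pi i/p}\}$ and $S'=\{1,e^{2\pi i/q}\}$, and choose $z$ so that $t=-1$. The representation $\rho_{S,S',z}$ is irreducible, and $X,Y$ have projective orders $p,q$. In a dihedral representation, elements outside $G$ have order $2$. So $X$ and $Y$ come from $G$ and commute, a contradiction.

\smallskip
\noindent\textsc{Hyperbolic knots.}
Consider the angles $\theta\in(0,\pi)$ for which $S^3$ has a hyperbolic cone structure with cone angle $\theta$ along $K$. This set contains all small angles by Thurston's Dehn filling theorem, and it is open \cite{HK}. Let $\theta_0$ be its supremum. The holonomy of such a structure lifts to $SL_2\C$ and gives a point of $V_K$ with $t=e^{i\theta}$. At this point $|\lambda|\neq1$, because $l$ translates along the singular axis.

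Suppose that $\theta_0=\pi$. By properness, a sequence $x_n$ of these points converges to a point $x$ over $t=-1$. Since $x$ is dihedral, $x_n^*\to x$ as well. But $x_n$ and $x_n^*$ have the same value of $t$, so they are equal for large $n$. This gives $|\lambda|=1$, a contradiction.

So $\theta_0<\pi$. By \cite[Thm.~A]{BP}, either there is a hyperbolic cone structure with angle $\theta_0$, or some embedded sphere meets $K$ transversely in three points, or there is a Euclidean cone structure with angle $\theta_0$. Openness excludes the first alternative, and parity excludes the second.

Thus $\Sigma(K)$ has a Euclidean cone metric with angle $2\theta_0<2\pi$. Smoothing it gives a nonflat metric of nonnegative curvature. By the Cheeger--Gromoll splitting theorem, either $G$ is finite or $\Sigma(K)$ is $S^1\times S^2$ or $\R P^3\#\R P^3$. Since $|H|$ is odd, $G$ is finite and $\Sigma(K)$ is spherical. Its holonomy lifts to $SU_2\times SU_2$, because $H^2(\Sigma(K);\Z/2)=0$. By Lemma~\ref{lem:cover} both projections are abelian. Hence $\Sigma(K)$ is a lens space, and $K$ is two-bridge \cite{HR}.

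\smallskip
\noindent\textsc{Satellite knots.}
Write $K=P(C)$ as in Section~\ref{sec:sat}. The knot $P(U)$ has (D), so by induction it is trivial or two-bridge. Proposition~\ref{prop:wzero} and Lemma~\ref{lem:cover} exclude $w=0$. By Proposition~\ref{prop:wnonzero}, $w=1$ and $P(U)$ is two-bridge. Then $C$ has (D), so it is two-bridge by the preceding cases.

Choose irreducible binary dihedral representations of $\pi_{P(U)}$ and of $\pi_C$. The first sends $l_C$ to $1$. It sends $m_C$ to a traceless matrix, because $m_C$ links $P(U)$ once. The second also sends $m_C$ to a traceless matrix, and it sends $l_C$ to $1$ because it is metabelian. After conjugation the two can be glued, contradicting Lemma~\ref{lem:bend}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} for two-bridge knots}

Let $J=J(p,q)$, and suppose that $\OO_J\cong\OO_K$. We first show that $K$ has (D).

On the abelian line of $K$ we have $\lambda=1$, so $\Theta$ vanishes there. For a nontrivial character $\chi$ of $\Z/p$, we have $\chi(\Theta_q)\equiv p$ modulo $2$ in the ring of algebraic integers, so $\chi(\Theta_q)\neq0$. The isomorphism therefore matches the abelian points over $t=-1$, and hence the ideals $I$ of Lemma~\ref{lem:det}.

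For $J$, the assignment $x(g^j)\mapsto1+j^2u\in(\Z/p)[u]/(u^2)$ respects \eqref{eq:bar}, so $I/I^2$ maps onto $\Z/p$. By Lemma~\ref{lem:det}, $p$ divides $|H_1(\Sigma(K))|$. So $K$ has at least $(p+1)/2$ dihedral points, which is the size of the whole fiber. Thus $K$ has (D). By Theorem~\ref{thm:D} and the size of the fiber, $K=J(p,q')$ for some $q'$.

By Proposition~\ref{prop:twobridge}, we now have an automorphism $\Phi$ of $\Z[\frac12][G]^+$ which preserves the trivial character and sends $\Theta_q$ to $\Theta_{q'}$. As a function on the characters of $G$, the element $\Phi(g+g^{-1})$ takes the same values as $g+g^{-1}$, with the same multiplicities. By Fourier inversion its coefficients lie in $\Z[\frac12]\cap\frac1p\Z=\Z$. Their sum is $2$, and by Parseval's identity so is the sum of their squares. Hence $\Phi(g+g^{-1})=g^k+g^{-k}$. The value $2$ is taken only once, so $k$ is a unit modulo $p$. Since $g+g^{-1}$ generates the ring, $\Phi$ is induced by $g\mapsto g^k$. Writing $\epsilon'_j$ for the signs of $q'$, and reading indices modulo $p$, we get
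\[
\epsilon'_{kj}=\epsilon_j\qquad(j\not\equiv0).
\]

The signs $\epsilon_j$ are the dihedral linking numbers of $J$, which Burde \cite{Bur} used to classify two-bridge knots. We give a direct argument for the implication that we need. The number $\epsilon_j$ is the sign of $\sin(\pi j/p)\sin(\pi qj/p)$, which has period $p$ in $j$. Put $j=2r$ and $(a_1,\dots,a_4)=(1,q,k,kq')$. Then
\begin{equation}\label{eq:sines}
\prod_{\nu=1}^4\sin(2\pi a_\nu r/p)>0\qquad(r\not\equiv0).
\end{equation}
Sum over $r$ and expand in exponentials. Since the sum is positive, there are signs $\delta_\nu$ with $\prod\delta_\nu=1$ and $\sum\delta_\nu a_\nu\equiv0$. The units $c_\nu=\delta_\nu a_\nu$ still satisfy \eqref{eq:sines}.

Let $\langle n\rangle$ be the least positive residue of $n\not\equiv0$. The sign of $\sin(2\pi n/p)$ is $(-1)^{\langle2n\rangle}$. So for every $r\not\equiv0$, the sum $\sum_\nu\langle2rc_\nu\rangle$ is even, is divisible by $p$, and lies strictly between $0$ and $4p$. It therefore equals $2p$.

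The terminal lemma of White and Morrison--Stevens \cite{MS} says that four units with this property split into two pairs, each with sum $0$ modulo $p$. Using $\prod\delta_\nu=1$, we find $q'\equiv q$ if $c_1$ is paired with $c_2$ or $c_3$, and $qq'\equiv1$ if $c_1$ is paired with $c_4$. In either case $K=J$. \qed

\subsection{Proof of Theorem~\ref{thm:main} for torus knots}

Let $T$ be as in Section~\ref{ssec:torus}. We prove by induction a stronger statement: \textit{if $K$ is nontrivial and there is a surjection $\OO_T\to\OO_K$, then $K=T$.}

View $V_K$ as a closed subvariety of $V_T$. It is proper. The two abelian lines coincide, since by \eqref{eq:torus} there is only one curve in $V_T$ on which $\lambda$ is constant.

On $V_T$, $|t|=1$ implies $|\lambda|=1$. Cone structures with small angle violate this, so $K$ is not hyperbolic.

Suppose that $K$ is a $(c,d)$ torus knot of chirality $s'$. Comparing the curves which meet the abelian line gives $s'cd=spq$ and $\Omega(c,d)\subset\Omega(p,q)$. Hence $s'=s$ and $U_p\cup U_q\subset U_c\cup U_d$. So each of $p,q$ divides $c$ or $d$. It follows that $\{c,d\}=\{p,q\}$ and $K=T$.

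It remains to exclude satellites $K=P(C)$. By Proposition~\ref{prop:wnonzero}, $w\leq1$.

\smallskip
\noindent\textsc{Case $w=1$.}
The knot $P(U)$ is nontrivial, so $P(U)=T$ by induction. Also $C=T$ by the cases already treated. The composition $\OO_T\to\OO_K\to\OO_{P(U)}\cong\OO_T$ is a surjective endomorphism of a Noetherian ring, so it is injective. Therefore $\OO_K\to\OO_{P(U)}$ is an isomorphism, and $x(l_C)=1$ in $\OO_K$. But the map $\OO_K\to\OO_C$ sends $x(l_C)$ to $\lambda\neq1$.

\smallskip
\noindent\textsc{Case $w=0$.}
Let $\sigma$ be an irreducible $SU_2$ representation of $\pi_K$. The point $x_\sigma$ lies on a curve $Z=Z_{S,S'}$ with $n\geq2$. We claim that $n=2$ if $t^{pq}\neq1$ at this point.

Suppose instead that $n\geq3$. Ranks and the involution $*$ will refer to $K$. Points of rank $2$ accumulate at $x_\sigma$, where $Z$ is the only branch of $V_T$. Hence $Z\subset V_K$, and the rank is at most $2$ on $Z$. It is exactly $2$, because $Z$ misses the abelian line.

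Let $x_z$ be the point of $Z$ with parameter $z$, and consider the arc of $\{|z|=1,\ t\neq1\}$ through $x_\sigma$. We have $x_\sigma^*=x_\sigma$, so local injectivity of $t$ gives $x_z^*=x_z$ nearby on the arc. By analyticity this holds on the whole arc. The Hermitian matrices $(x_z(\gamma^{-1}\delta))$ have constant rank, hence constant signature. They are positive semidefinite, since this holds at $x_\sigma$. So each $x_z$ comes from an irreducible $SU_2$ representation. As $t\to1$ at the ends of the arc, this contradicts Lemma~\ref{lem:gap}, and the claim follows.

By \eqref{eq:torus}, at $x_\sigma$ either $\lambda^{2s}t^{pq}=1$, or $t^{pq}=\lambda^n=1$ with $n\leq p$. In both cases $\sigma(m^{pq}l^s)^r=1$ for $r=2\cdot p!$. No irreducible $SU_2$ representation can therefore kill $m(m^{pq}l^s)^{kr}$, for any $k\in\Z$. So $K$ has infinitely many surgeries all of whose $SU_2$ representations are abelian. Such a knot is, up to mirroring, an instanton L-space knot \cite[Thm.~1.1]{SZ}, and is thus fibered \cite[Thm.~1.15]{BS1}. A fibered satellite has $w\neq0$; see \cite[Lemma~2.4]{BS2}. This contradiction completes the proof. \qed

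\section{Augmentation Numbers}
\label{sec:aug}

The \textit{augmentation numbers} of $K$ count the homomorphisms from $\A_K$ to a finite field $\kk$ with prescribed values $\lambda_0,\mu_0$ of $\lambda,\mu$. A knot and its inverse have the same augmentation numbers, and Ng \cite[\S5.1]{Ng3} asked whether nonisotopic knots can share all of them.

\begin{theorem}\label{thm:aug}
Inverting some of the summands of a connected sum does not change any augmentation number. Consequently, there are arbitrarily large families of knots, distinct even up to mirroring and inversion, with the same augmentation numbers over every finite field.
\end{theorem}

Fix $t=-\mu_0\in\kk^*$, which may now equal $1$. Call $\ve:\pi\to\kk$ a \textit{cord function} if $\ve(1)=1-t$ and $\ve(\gamma\delta)-\ve(\gamma m\delta)=\ve(\gamma)\ve(\delta)$. Define
\begin{align*}
\LL(\ve)&=\{f:\pi\to\kk\mid f(\gamma\delta)-f(\gamma m\delta)=\ve(\gamma)f(\delta)\},\\
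\RR(\ve)&=\{f:\pi\to\kk\mid f(\gamma\delta)-f(\gamma m\delta)=f(\gamma)\ve(\delta)\}.
\end{align*}
These spaces contain the functions $\ve(\,\cdot\,\delta)$ and $\ve(\gamma\,\cdot\,)$, respectively.

If $\ve\neq0$, the relation $lm=ml$ gives a unique $\lambda(\ve)\in\kk^*$ such that $f(l\delta)=\lambda(\ve)f(\delta)$ on $\LL$ and $f(\gamma l)=\lambda(\ve)f(\gamma)$ on $\RR$. If $\ve=0$, both spaces consist of the constants, and we put $\lambda(\ve)=1$. In either case, evaluation at $1$ is nonzero on both spaces.

After the sign change of Section~\ref{sec:defs}, the augmentations are the cord functions with $\lambda(\ve)=\lambda_0$. The one exception is that for $t=1$ the zero function counts for every $\lambda_0$, and this is the same for all knots.

We will build representations as follows. Take a diagram with Wirtinger generators $r_a=g_amg_a^{-1}$, where $g_a=1$ on the first arc. Choose the $g_a$ so that $r_o^{\pm1}g_a=g_c$ whenever the arc $a$ passes under $o$ and becomes $c$, except at the last crossing. There $r_o^{\pm1}g_a$ is a peripheral element $m^il^j$. Put $\kappa=t^i\lambda(\ve)^j$ at this crossing, and $\kappa=1$ at the others.

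Suppose that we are given a vector space, a linear map $u\mapsto f_u$ from it to $\LL(\ve)$, and vectors $v_a$ with $f_{v_a}=\ve(\,\cdot\,g_a)$. The operators $R_au=u-f_u(g_a^{-1})v_a$ are invertible and satisfy $f_{R_au}(\gamma)=f_u(\gamma r_a)$. Hence they satisfy the Wirtinger relations, provided that
\begin{equation}\label{eq:crossing}
R_o^{\pm1}v_a=\kappa v_c\quad\text{at every crossing}.
\end{equation}
These are linear relations among the $v_a$, with coefficients determined by $\ve$.

\begin{lemma}\label{lem:dims}
The spaces $\LL(\ve)$ and $\RR(\ve)$ have the same finite dimension $d(\ve)$.
\end{lemma}

\begin{proof}
The space $\RR(\ve)$ is dual to the left module
\[
E(\ve)=\kk\pi/\operatorname{span}\{\gamma\delta-\gamma m\delta-\ve(\delta)\gamma\}.
\]
This module is of the type above, with $f_u=\ve(\,\cdot\,u)$ and $v_a=g_a$. In fact \eqref{eq:crossing} is a presentation of $E(\ve)$. Indeed, the space presented by \eqref{eq:crossing} carries an action of $\pi$, and acting on the vector of the first arc inverts its natural map to $E(\ve)$. Symmetrically, $\LL(\ve)$ is dual to a right module $E'(\ve)$, presented by generators $\alpha_a=g_a^{-1}$ and relations $\alpha_ar_o^{\mp1}=\kappa^{-1}\alpha_c$.

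Use a closed $n$-braid diagram. Before the braid is closed, the $v$'s at each level form a basis of one $n$-dimensional space, and likewise for the $\alpha$'s. So $E=\coker(1-\Phi)$ and $E'=\coker(1-\Phi')$, where $\Phi$ and $\Phi'$ take the top bases to the bottom bases. Order the strands so that $r_1\cdots r_n$ is the same at each level, and consider
\[
\omega=\sum_{i=1}^nR_1\cdots R_{i-1}v_i\otimes\alpha_i.
\]

Passing a crossing in the appropriate direction replaces $(v_i,v_{i+1})$ by $(R_iv_{i+1},v_i)$. It replaces $(\alpha_i,\alpha_{i+1})$ by $(\alpha_{i+1}+t^{-1}c\,\alpha_i,\alpha_i)$, where $c=\ve(g_{i+1}^{-1}g_i)$. This preserves $\omega$, because
\[
R_iR_{i+1}R_i^{-1}v_i=v_i-t^{-1}c\,R_iv_{i+1}.
\]
The factors $\kappa^{\pm1}$ cancel in $\omega$. Moreover, the matrix of $\omega$ is unitriangular, and it is the same in the top and bottom bases. Thus $\Phi\otimes\Phi'$ fixes a nondegenerate tensor. It follows that $\Phi'$ is conjugate to the inverse transpose of $\Phi$, so the two cokernels have equal dimension.
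\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aug}]
The group $\pi$ of $K_1\#\cdots\#K_n$ is the amalgam of the groups $\pi_i$ along $\langle m\rangle$, and $l=l_1\cdots l_n$. A cord function $\ve$ restricts to cord functions $\ve_i$, and $\lambda(\ve)=\prod\lambda(\ve_i)$. It also gives functions $b_{ij}(\gamma,\delta)=\ve(\gamma\delta)$ on $\pi_i\times\pi_j$, which satisfy
\begin{equation}\label{eq:cross}
b_{ij}\in\LL(\ve_i)\otimes\RR(\ve_j),\qquad b_{ij}(\,\cdot\,,1)=\ve_i,\qquad b_{ij}(1,\,\cdot\,)=\ve_j.
\end{equation}
These determine $\ve$, by the skein relation, because the meridians of the $\pi_i$ generate $\pi$.

Conversely, take any cord functions $\ve_i$, and any $b_{ij}$ for $i\neq j$ satisfying \eqref{eq:cross}. Put $b_{ii}(\gamma,\delta)=\ve_i(\gamma\delta)$. Form the direct sum of the $E(\ve_j)$, and identify the classes of $1$ to a single vector $v$. For fixed $i$, set $f_u=b_{ij}(\,\cdot\,,u)$ for $u\in E(\ve_j)$. Since \eqref{eq:crossing} holds in $E(\ve_i)$, this gives an action of $\pi_i$ on the whole space. The covector $\alpha(u)=f_u(1)$ does not depend on $i$, so neither does the action of $m$. Hence $\pi$ acts, and $\gamma\mapsto\alpha(\gamma v)$ is a cord function with the given data.

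The solutions of \eqref{eq:cross} form an affine space of dimension $(d_i-1)(d_j-1)$, where $d_i=d(\ve_i)$. So the number of cord functions with $\lambda(\ve)=\lambda_0$ is
\[
\sum_{\prod\lambda(\ve_i)=\lambda_0}|\kk|^{\sum_{i\neq j}(d_i-1)(d_j-1)}.
\]
The map $\ve_i\mapsto(\gamma\mapsto\ve_i(\gamma^{-1}))$ is a bijection from the cord functions of $K_i$ to those of its inverse. It preserves $t$ and $\lambda$, and it exchanges $\LL$ and $\RR$. By Lemma~\ref{lem:dims}, the sum is unchanged.

For the last statement, recall that $8_{17}$ is prime and noninvertible, and that its mirror is its inverse \cite{Kaw}. For $0\leq j\leq n$, take the sum of $j$ copies of $8_{17}$ and $2n-j$ copies of its inverse. By uniqueness of prime decomposition, these $n+1$ knots are distinct up to mirroring and inversion.
\end{proof}

\end{document}
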